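\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Dr}{\overrightarrow{\Delta}}
\newcommand{\Dl}{\overleftarrow{\Delta}}
\allowdisplaybreaks

\begin{document}

\title{Generalized Fishburn numbers and positive braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Fishburn numbers of a knot are the coefficients in the $1-q$ expansion of its normalized Kashaev invariant. For torus knots, their positivity and factorial growth follow from partial theta functions. We prove both properties for all but finitely many positive braid knots on any given number of strands, including hyperbolic and satellite knots, and for all but finitely many algebraic knots. We also compare the coefficients with a count of perfect matchings. The proof combines an exact matching formula, valid for every positive braid knot, with a zero-free estimate for a dilute gas.
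\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_n=\prod_{k=0}^{n-1}(1-aq^k)$. The Kontsevich--Zagier series $F(q)=\sum_{n\geq0}(q)_n$ defines the Fishburn numbers $\xi(n)$ by
\begin{equation*}
F(1-q)=\sum_{n\geq0}\xi(n)q^n=1+q+2q^2+5q^3+15q^4+53q^5+\cdots.
\end{equation*}
The summands of $F(1-q)$ have coefficients of both signs, and the cancellation between them is exponentially large. Even so, the $\xi(n)$ are positive, and Zagier \cite{Z} deduced from his ``strange identity'' that $\xi(n)$ is asymptotic to a constant multiple of $\sqrt n\,n!\,(6/\pi^2)^n$.

The series $F(q)$ belongs to the trefoil, and every knot $K$ has an analogue. Let $J_N(K;q)$ be the colored Jones polynomial, with value $1$ on the unknot and with $J_2=q^{-1}+q^{-3}-q^{-4}$ on the positive trefoil. By Habiro \cite{H2},
\begin{equation*}
J_N(K;q)=\sum_{n\geq0}C_n(K;q)(q^{1+N})_n(q^{1-N})_n,\qquad C_n(K;q)\in\mathbb Z[q^{\pm1}].
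\end{equation*}
Suppose that $K$ is the closure of a positive braid and has genus $g$. We set
\begin{equation}\label{defF}
\mathscr F_K(q):=q^{-g}\sum_{n\geq0}C_n(K;q)(q)_n^2.
\end{equation}
This is the unique element of the Habiro ring $\varprojlim\mathbb Z[q]/((q)_n)$ for which $\zeta^g\mathscr F_K(\zeta)$ equals the Kashaev invariant $J_N(K;\zeta)$ whenever $\zeta$ is a primitive $N$th root of unity \cite{H1,HL}. The \emph{generalized Fishburn numbers} $\xi_K(n)$ and their \emph{primitive} versions $\xi^*_K(n)$ are the integers given by
\begin{equation*}
\mathscr F_K(1-z)=\sum_{n\geq0}\xi_K(n)z^n,\qquad
\mathscr F_K\Bigl(\frac1{1+z}\Bigr)=\sum_{n\geq0}\xi^*_K(n)z^n.
\end{equation*}
For $n\geq1$ we have
\begin{equation}\label{binom}
\xi_K(n)=\sum_{k=1}^n\binom{n-1}{k-1}\xi^*_K(k),
\end{equation}
so positivity of the $\xi^*_K(n)$ is the stronger property.

For the torus knots $T(3,2^t)$, the $\xi_K(n)$ are the numbers $\xi_t(n)$ of Bijaoui, Boden, Myers, Osburn, Rushworth, Tronsgard and Zhou \cite{B}. These authors asked about their combinatorics and asymptotics, and whether strange identities persist for satellite and hyperbolic knots. Goswami, Jha, Kim and Osburn \cite{GJKO} obtained asymptotics in the presence of a strange identity and conjectured positivity for several such series. Chicharro Gordo \cite{C} has recently proved that $\xi^*_K(n)>0$ for all positive torus knots and all $n$.

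These results rest on explicit partial theta functions. Park \cite{P} has a perturbative strange identity for positive braid knots, but in general its second side is not given by such a function. Hwang and Jin \cite{HJ} treat one-fold sums of products without modularity. For arbitrary knots, Garoufalidis and L\^e \cite{GL} proved an upper bound of the form $C^nn!$, but we know of no published theorem on signs or lower bounds for general positive braids.

We show that, for positive braid knots, a large second coefficient forces every coefficient to be positive and large. Let $a_2(K)=C_1(K;1)$ be the Casson invariant, that is, the quadratic coefficient of the Conway polynomial. By \eqref{defF},
\begin{equation}\label{second}
\xi^*_K(1)=g,\qquad \xi^*_K(2)=\binom g2+a_2(K).
\end{equation}
In \eqref{defB} we attach to a positive braid a sequence $B(n)$ of weighted counts of perfect matchings. All weights are positive, and $q$ does not appear in them.

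\begin{theorem}\label{main}
For every $\delta>0$ there is a constant $C$ with the following property. Let the knot $K$ be the closure of a positive braid on $m$ strands, and suppose that its genus $g$ satisfies $g\geq Cm$ and $a_2(K)\geq\delta g^2$. Then, for all $n\geq1$,
\begin{equation}\label{compare}
e^{-Cn/g}B(n)\leq\xi^*_K(n)\leq e^{Cn/g}B(n)
\end{equation}
and
\begin{equation}\label{size}
(g/C)^n\,n!\leq\xi^*_K(n)\leq\xi_K(n)\leq(Cg)^n\,n!.
\end{equation}
\end{theorem}

The hypotheses hold automatically in two natural families.

\begin{corollary}\label{cor}
The inequalities \eqref{compare} and \eqref{size} hold for all $n\geq1$, and in particular all generalized Fishburn numbers are positive, for
\begin{enumerate}
\item all but finitely many closures of positive $m$-strand braids that are knots, with $C$ depending only on $m$;
\item all but finitely many algebraic knots, with an absolute constant $C$.
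\end{enumerate}
\end{corollary}

For example, the case $m=3$ contains both $T(3,2^t)$ and the hyperbolic pretzel knots $P(-2,3,2j+1)$ for large $t$ and $j$. Every algebraic knot other than a torus knot is a satellite. For the knots in Theorem \ref{main}, the Borel transform $\sum\xi_K(n)p^n/n!$ has radius of convergence of order $1/g$. By Pringsheim's theorem, one of its nearest singularities lies on the positive real axis.

Section 2 contains the matching formula for $\mathscr F_K$ (Theorem \ref{formula}), which needs no hypothesis on the positive braid, followed by three estimates. Section 3 combines them to prove Theorem \ref{main} and Corollary \ref{cor}. Section 4 describes what remains open.

\section{Preliminaries}

Throughout, $K$ is a nontrivial knot that is the closure of a positive braid $\beta$ on $m$ strands. Thus $\beta$ has $2g+m-1$ crossings. We put $Q=q^{-1}=1+z$.

We start from the $R$-matrix formula for the colored Jones polynomial (see \cite[Section 1]{HL}), written in a rescaled basis. On the span of $e_0,\dots,e_{N-1}$, put
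\begin{equation}\label{R}
\sigma(e_i\otimes e_j)=\sum_{k=0}^i\frac{(q)_i}{(q)_k(q)_{i-k}}\,(q^{j+1-N})_k\,q^{(j+1-N)(i-k)}\,e_{j+k}\otimes e_{i-k},
\end{equation}
and let the braid generator $\sigma_i$ act by $\sigma$ on the tensor factors $i$ and $i+1$. Then
\begin{equation*}
J_N(K;q)=q^{g(1-N)}\sum_{\mathbf n}Q^{|\mathbf n|}\langle0,\mathbf n|\beta|0,\mathbf n\rangle,
\end{equation*}
where $\mathbf n\in\{0,\dots,N-1\}^{m-1}$, $|\mathbf n|$ is the sum of the entries, and brackets denote matrix entries.

From now on we set $N=0$ in \eqref{R} and let $\sigma$ act on $V\otimes V$, where $V$ is the Verma module with basis $e_0,e_1,\dots$. As in \cite{HL},
\begin{equation}\label{state}
\mathscr F_K(q)=\sum_{\mathbf n\in\mathbb Z_{\geq0}^{m-1}}Q^{|\mathbf n|}\langle0,\mathbf n|\beta|0,\mathbf n\rangle.
\end{equation}
Indeed, in any state the index starts at $0$ and can rise along the knot from $j$ to $j+k$ only with a factor $(q^{j+1})_k$. So a state containing an index $\geq N$ has weight divisible by $(q)_N$. The sum therefore converges in the Habiro ring and has the required value at every root of unity.

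For $a<b$ and $S\subseteq\{a+1,\dots,b-1\}$, the \emph{band twist} of type $(a,b,S)$ is
\begin{equation*}
\varrho\,\sigma_a^2\varrho^{-1},\qquad\varrho=\sigma_{b-1}^{\pm1}\cdots\sigma_{a+1}^{\pm1},
\end{equation*}
where $\sigma_l$ has exponent $-1$ exactly when $l\in S$. These are the full twists along arcs that run monotonically from the $a$th to the $b$th point of the disc. Let $\beta_0=\sigma_{m-1}\cdots\sigma_1$.

\begin{proposition}\label{bands}
The braid $\beta$ is conjugate to $A_1\cdots A_g\beta_0$, where $A_1,\dots,A_g$ are band twists.
\end{proposition}

\begin{proof}
Let $\widehat w$ be the positive permutation braid of $w\in S_m$, and let $s_i=(i,i+1)$. Put $w'=s_iw$. According as $w'$ is longer or shorter than $w$, we have
\begin{equation}\label{step}
\sigma_i\widehat w=\widehat{w'}\qquad\text{or}\qquad\sigma_i\widehat w=\widehat{w'}\cdot\bigl(\widehat{w'}{}^{-1}\sigma_i^2\widehat{w'}\bigr).
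\end{equation}
The factor in parentheses is a band twist. To see this, realize $\widehat{w'}$ by moving the points $(l,l)$ of the plane horizontally to $(w'(l),l)$. The segment between the final points with abscissae $i$ and $i+1$ meets each horizontal line at most once, and a horizontal isotopy preserves this property.

The permutations $\pi$ of $\beta$ and $\pi_0$ of $\beta_0$ are $m$-cycles, so there is a $w$ with $\pi w=w\pi_0$ and $w(m)=m$. The last condition gives $\widehat{w\pi_0}=\widehat w\beta_0$. Applying \eqref{step} to each letter of $\beta$, we write $\beta\widehat w$ as $\widehat w\beta_0$ times a product of band twists. Comparing exponent sums shows that there are $g$ of them.
\end{proof}

We fix such a presentation, with $A_c$ of type $(a_c,b_c,S_c)$. Since $\beta_0|0,\mathbf n\rangle=|\mathbf n,0\rangle$, the state sum \eqref{state}, which is unchanged by conjugation of the braid \cite{HL}, becomes
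\begin{equation}\label{tau}
\mathscr F_K(q)=\tau(A_1\cdots A_g),\qquad\tau(X):=\sum_{\mathbf n}Q^{|\mathbf n|}\langle0,\mathbf n|X|\mathbf n,0\rangle.
\end{equation}

To evaluate this, define operators on $V$ by
\begin{equation*}
Ue_j=e_{j+1},\quad Me_j=q^{j+1}e_j,\quad De_j=(Q^j-1)e_{j-1},\quad L=M^{-1},\quad E=U(1-M).
\end{equation*}
They satisfy $DU=L-1$, $UD=qL-1$, $MU=qUM$ and $DM=qMD$. A subscript indicates the tensor factor, and $M_{<i}=M_1\cdots M_{i-1}=L_{<i}^{-1}$. On $V^{\otimes m}$ put
\begin{equation*}
p_i=L_{<i}D_i,\qquad x_i=\sum_{l<i}M_{<l}E_l+M_{<i}U_i,\qquad\Delta_{ij}=x_j-x_i.
\end{equation*}
Then $\Delta_i:=\Delta_{i,i+1}=(U_{i+1}-U_i)M_{<i+1}$. With $I(*)$ the characteristic function, the relations on $V$ give, for $l\leq i<j$,
\begin{gather}
p_ip_j=Qp_jp_i,\qquad\Delta_ip_l=Qp_l\Delta_i+zI(l=i),\qquad p_j\Delta_i=Q\Delta_ip_j+zI(j=i+1),\label{rel1}\\
p_ix_l=Qx_lp_i+zI(l=i),\qquad x_l\Delta_i=Q\Delta_ix_l.\label{rel2}
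\end{gather}

The following $2\times2$ matrices of operators are a form of the usual monodromy matrices of $U_q(\mathfrak{sl}_2)$:
\begin{equation*}
N_i=\begin{pmatrix}x_i\\1\end{pmatrix}p_i\begin{pmatrix}1&-x_i\end{pmatrix},\qquad G_i=1-N_i.
\end{equation*}
Since $N_i^2=0$, we have $G_i^{-1}=1+N_i$. Write $\tr X=X_{11}+qX_{22}$, so that $\tr N_1=-qz$. Braids act on matrices by conjugating each entry.

\begin{proposition}\label{artin}
We have $\sigma_iG_i\sigma_i^{-1}=G_{i+1}$ and $\sigma_i^{-1}G_i\sigma_i=G_i^{-1}G_{i+1}G_i$, and $\sigma_i$ commutes with $G_l$ for $l\neq i,i+1$. Moreover, there is a real power series $\varphi(y,z)$, convergent near the origin and with $\varphi(0,0)=1$, such that
\begin{equation}\label{twist}
\sigma_1^2=\exp\Bigl(\frac\Omega z\,\varphi(\Omega,z)\Bigr),\qquad\Omega:=1+Q-\tr(G_2G_1).
\end{equation}
\end{proposition}

\begin{proof}
First let $m=2$, and put $\mathbf E=E_1+M_1E_2$, $\mathbf D=D_1L_2+QD_2$ and $\mathbf M=M_1M_2=\mathbf L^{-1}$. Clearly $\sigma$ commutes with $\mathbf M$. Formula \eqref{R} and the two $q$-Pascal rules give
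\begin{equation*}
\sigma p_1=p_2\sigma,\qquad\sigma x_1=x_2\sigma,\qquad\sigma(U_1-E_2)=U_2\sigma M_2.
\end{equation*}
The first two identities show that $\sigma G_1\sigma^{-1}=G_2$. Since $\mathbf E=U_1-(U_1-E_2)M_1$, the last two show that $\sigma$ commutes with $\mathbf E$. It also commutes with $\mathbf D$: comparing coefficients in \eqref{R} reduces this to
\[
(1-uv)^2+u^2v(1-v)=1-v+v(1-u)^2,\qquad u=q^j,\quad v=q^{k+1}.
\]
Direct multiplication gives $p_2(1,-x_2)G_1=(\mathbf D-D_1,\ L_1-\mathbf L)$ and
\begin{equation*}
G_1=\begin{pmatrix}QM_1-E_1D_1&E_1L_1\\-D_1&L_1\end{pmatrix},\qquad
G_2G_1=\begin{pmatrix}Q^2\mathbf M-\mathbf E\mathbf D&\mathbf E\mathbf L\\-\mathbf D&\mathbf L\end{pmatrix}.
\end{equation*}
So $\sigma$ commutes with $G_2G_1$, whence $\sigma^{-1}G_1\sigma=G_1^{-1}G_2G_1$.

For general $m$, the matrices $G_i$ and $G_{i+1}$ arise from their two-strand versions by conjugation with $\left(\begin{smallmatrix}M_{<i}&x_i-M_{<i}U_i\\0&1\end{smallmatrix}\right)$, whose entries act only on the first $i-1$ factors. The other $G_l$ involve the factors $i$ and $i+1$ only through $\mathbf E$ and $\mathbf M^{\pm1}$. This proves the first assertion.

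Next, $\Omega=1+Q-Q^2\mathbf M-q\mathbf L+\mathbf E\mathbf D$ commutes with $\sigma$. It commutes with $\mathbf E$ because $[\mathbf D,\mathbf E]=(1-q)(\mathbf L-Q^2\mathbf M)$. Let $V_j$ be the span of the $e_i\otimes e_{j-i}$. The map $\mathbf E\colon V_{j-1}\to V_j$ is injective, and on its one-dimensional cokernel $\Omega$ acts by $-\omega_j$, where
\[
\omega_j=Q^{j+1}+Q^{-j}-1-Q.
\]
By \eqref{R}, $\sigma$ has determinant $\pm q^{\binom{j+2}3}$ on $V_j$, so $\sigma^2$ acts on this cokernel by $q^{j(j+1)}$. The $\omega_j$ are distinct. Hence $\Omega$ is diagonalizable, and $\sigma^2=q^{j(j+1)}$ on its $(-\omega_j)$-eigenspace.

With $\hbar=\log(1+z)$ and $u=\hbar^2j(j+1)$, we have $q^{j(j+1)}=e^{-u/\hbar}$ and
\begin{equation*}
\omega_j=2e^{\hbar/2}\Bigl(\cosh\sqrt{u+\hbar^2/4}-\cosh(\hbar/2)\Bigr).
\end{equation*}
The right side is $u$ times a convergent real power series in $(u,z)$ with constant term $1$. Inverting gives $u/\hbar=(\omega_j/z)\varphi(-\omega_j,z)$ with $\varphi$ as stated. This proves \eqref{twist}, the series being $z$-adically convergent on each $V_j$.
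\end{proof}

The next result is the source of positivity. For a type $(a,b,S)$, put
\begin{equation*}
\Dr=\sum\Delta_{al_1}p_{l_1}\Delta_{l_1l_2}\cdots p_{l_r}\Delta_{l_rb},\qquad
\Dl=\sum\Delta_{l_rb}p_{l_r}\cdots\Delta_{l_1l_2}p_{l_1}\Delta_{al_1}.
\end{equation*}
Both sums are over all subsets $\{l_1<\dots<l_r\}$ of $S$, and the empty set contributes $\Delta_{ab}$.

\begin{proposition}\label{positive}
The band twist of type $(a,b,S)$ equals $\exp\bigl(\frac{\Omega'}z\varphi(\Omega',z)\bigr)$, where $\Omega'=\Dr\,p_ap_b\,\Dl$.
\end{proposition}

\begin{proof}
Conjugation by $\sigma_i\sigma_{i+1}$ takes $(\sigma_i,G_i,G_{i+1})$ to $(\sigma_{i+1},G_{i+1},G_{i+2})$. Conjugation by $\varrho$ fixes $G_a$ and takes $G_{a+1}$ to $G_S^{-1}G_bG_S=1-N'$, where $G_S$ is the product of the $G_l$, $l\in S$, in decreasing order. Both $N_a$ and $N'$ are images of $N_1$ under braids, so they have trace $-qz$. Hence \eqref{twist} gives the claimed formula with
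\begin{equation*}
\Omega'=1+Q-\tr\bigl((1-N')(1-N_a)\bigr)=qz^2-\tr(N'N_a).
\end{equation*}

Write $N'=vp_bw$, with $v=G_S^{-1}\binom{x_b}1$ and $w=(1,-x_b)G_S$. Expanding $G_l^{\pm1}=1\mp N_l$ gives
\[
v_1-x_av_2=\Dr,\qquad w_1x_a+w_2=-\Dl.
\]
Each of $v_2$, $w_1$ and $p_b\Dl$ is a sum of words with equally many letters $p_l$ ($l>a$) and $\Delta_l$ ($l\geq a$). By \eqref{rel2} they commute with $x_a$. With $Y=p_b\Dl p_a$, we obtain
\begin{equation*}
-\tr(N'N_a)=v_1Y-qv_2Yx_a=\Dr Y-qz\,v_2p_b\Dl.
\end{equation*}
By \eqref{rel1}, $\Dl p_a=Qp_a\Dl+zw_1$, so $Y=p_ap_b\Dl+zp_bw_1$. Finally, $x_av_2p_bw_1=qv_2p_bw_1x_a$, and therefore
\begin{equation*}
\Dr p_bw_1-qv_2p_b\Dl=v_1p_bw_1+qv_2p_bw_2=\tr N'=-qz.
\end{equation*}
Together these give $-\tr(N'N_a)=\Dr p_ap_b\Dl-qz^2$.
\end{proof}

We now evaluate $\tau$ on words. Call the letters $p_l$ \emph{points} and the letters $\Delta_{ij}$ ($i<j$) \emph{arcs}. In a given word, $\Delta_{ij}$ \emph{covers} $p_l$ if $i<l<j$, or if $l=i$ and the point stands to the right of the arc, or if $l=j$ and the point stands to its left. A \emph{link} is a pair consisting of an arc and a point that it covers. A \emph{matching} is a set of links using every letter exactly once.

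Order the points by index, and from left to right when the indices agree. Let $\ell,\ell'$ be links with no common letter, where $\ell$ has the later point. Read the word cyclically to the right, from the point of $\ell$ to the arc of $\ell$, and put
\begin{equation*}
\chi(\ell,\ell')=\chi(\ell',\ell)=I(\text{we pass the arc of }\ell')-I(\text{we pass the point of }\ell').
\end{equation*}
Put $\chi=0$ for links with a common letter. Thus $|\chi|\leq1$, and $\chi(\ell,\ell')$ is unaffected by inserting or deleting other letters. For a matching $\mu$, let $e(\mu)$ be the sum of $\chi$ over its unordered pairs of links.

\begin{proposition}\label{wick}
If a word $X$ has $r$ points and $r$ arcs, then $\tau(X)=z^r\sum_\mu Q^{e(\mu)}$, summed over the matchings of $X$.
\end{proposition}

\begin{proof}
A point covered by $\Delta_{ij}=\Delta_i+\dots+\Delta_{j-1}$ is covered by exactly one summand, and other points are covered by none. So we may assume that all arcs are of the form $\Delta_i$. From \eqref{tau},
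\begin{equation*}
\tau(1)=1,\qquad\tau(Yp_m)=0,\qquad\tau(Yp_i)=\tau(p_{i+1}Y)\quad(i<m).
\end{equation*}
We use induction on $r$. Move the last point to the right using \eqref{rel1}. Each time it reaches the end of the word, bring it to the front with its index raised, until it disappears as $p_m$. What remains are the terms in which it has cancelled an arc. Call $\Delta_j$ \emph{late} if every point has index less than $j$, or has index $j$ and stands to its left.

Suppose that no arc is late. Then the moving point picks up a factor $Q$ at each arc and a factor $q$ at each point. It cancels, with a factor $z$, exactly the arcs that cover it, and does so during its first circuit. Cancelling the arc of a link $\ell$ thus has weight $zQ^{\sum_{\ell'}\chi(\ell,\ell')}$ for any matching $\{\ell'\}$ of the other letters. The formula follows by induction.

If some arc is late, it covers no point, and we must show that $\tau(X)=0$. Take the rightmost arc $\Delta_j$ of largest index, which is late. Terms in which another arc is cancelled vanish by induction. The moving point first meets $\Delta_j$ nontrivially as $p_j$, through $p_j\Delta_j=q\Delta_jp_j-qz$. It then passes the other $r-1$ arcs and $r-1$ points with total factor $Q^{r-1}q^{r-1}=1$, and cancels $\Delta_j$ as $p_{j+1}$ with a factor $z$. The two contributions $-qz$ and $qz$ sum to zero.
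\end{proof}

The following elementary fact will be used twice.

\begin{proposition}\label{ratio}
Let $\exp\bigl(\sum_{j\geq1}h_jy^j\bigr)=\sum_{l\geq0}f_ly^l$, where $h_1\neq0$ and $|h_j|\leq|h_1|\rho^{1-j}$ for all $j$. Then for $1\leq l\leq|h_1|\rho/20$ we have $f_l\neq0$ and
\begin{equation*}
\Bigl|\frac{lf_l}{h_1f_{l-1}}-1\Bigr|\leq\frac{6l}{|h_1|\rho}\leq\frac3{10}.
\end{equation*}
\end{proposition}

\begin{proof}
We have $lf_l=\sum_jjh_jf_{l-j}$, and by induction $|f_{i-1}/f_i|\leq2l/|h_1|$ for $1\leq i<l$. With $x=2l/(|h_1|\rho)\leq1/10$, the left side is at most $\sum_{j\geq2}jx^{j-1}\leq3x$.
\end{proof}

Let $0<\theta\leq1/2$ be a parameter. The series $y\varphi(zy,z)-\theta y$ has $h_1=1-\theta+O(|z|)$ and $|h_j|\leq O(|z|)^{j-1}$ for $j\geq2$. By Proposition \ref{ratio}, there is an absolute constant $0<c_0\leq10^{-3}$ such that
\begin{equation}\label{split}
\exp\bigl(y\varphi(zy,z)\bigr)=e^{\theta y}\sum_{r\geq0}\frac{(1-\theta)^r}{r!}e^{\psi_r(z)}y^r,
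\end{equation}
where $\psi_0=0$, each $\psi_r$ is holomorphic for $|z|\leq c_0/r$ and real for real $z$, and
\begin{equation}\label{psi}
\psi_r(z)=O(r^2|z|)
\end{equation}
on that disc. Here and below, implied constants are absolute.

A \emph{unit} consists of a \emph{time} $t\in(c-1,c)$, for some $1\leq c\leq g$, and one of the words in the expansion of $\Dr p_ap_b\Dl$ for $A_c$. It is \emph{marked} if $t<c-1+\theta$, and \emph{plain} if its word is $\Delta_{ab}p_ap_b\Delta_{ab}$. A \emph{configuration} $\omega$ is a finite set of units with distinct times, together with a matching of the word obtained by concatenating them in order of time. If there are $u$ units and $2u+s$ links, the \emph{order} of $\omega$ is $|\omega|=u+s$. In particular, there are between $|\omega|$ and $2|\omega|$ links.

We measure configurations by Lebesgue measure on the times $t_1<\dots<t_u$ and counting measure on the other data. The measure of a set of configurations is called its \emph{mass}. Define
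\begin{equation}\label{defB}
B(n):=\int_{|\omega|=n}d\omega=\sum\frac{\#\{\text{matchings of }X\}}{u_1!\cdots u_g!}.
\end{equation}
The sum is over the words $X$ of order $n$ formed from $u_1$ unit words for $A_1$, followed by $u_2$ unit words for $A_2$, and so on. It does not depend on $\theta$.

\begin{theorem}\label{formula}
For every positive braid knot $K$,
\begin{equation*}
\mathscr F_K\Bigl(\frac1{1+z}\Bigr)=\int z^{|\omega|}e^{\Psi(\omega,z)}\,d\omega,\qquad
\Psi(\omega,z)=e(\omega)\log(1+z)+\sum_{c=1}^g\psi_{r_c}(z),
\end{equation*}
where $r_c$ is the number of unmarked units with time in $(c-1,c)$.
\end{theorem}

\begin{proof}
Expand each $A_c$ in \eqref{tau} by Proposition \ref{positive} and \eqref{split}, with $y=\Omega'/z$, and apply Proposition \ref{wick}. The factors $\theta^r/r!$ and $(1-\theta)^r/r!$ are the volumes of the sets of $r$ marked and $r$ unmarked times in $(c-1,c)$. The rearrangement is valid in $\mathbb R[[z]]$ for three reasons. The entries of each $p_i$ are divisible by $z$. There are finitely many words of each order. Each word has only finitely many nonzero terms in \eqref{tau}.
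\end{proof}

\begin{remark}
For the trefoil, $m=2$, $g=1$ and $A_1=\sigma_1^2$. Here $\varphi(0,z)=1$ and $\varphi(y,0)=1+y/12+\cdots$, while $\tau(\Omega)=z^2$, $\tau(\Omega^2)=z^4(1+Q)$ and $\tau(\Omega^3)=8z^6+\cdots$. We recover
\[
F\Bigl(\frac1{1+z}\Bigr)=1+z+z^2+\Bigl(\frac12+\frac16+\frac86\Bigr)z^3+\cdots=1+z+z^2+2z^3+\cdots.
\]
The numerators in \eqref{defB} are permanents. An earlier permanent formula, for the colored Jones weight system, is due to Garoufalidis and Loebl \cite{GLo}.
\end{remark}

The factor $e^\Psi$ has Taylor coefficients of both signs, and $\Psi$ can be of size $|\omega|^2|z|$. It therefore affects the exponential growth rate and cannot be treated as a small error. We shall absorb it by summing first over units that can be removed from a configuration. This requires three estimates.

Place a point $p_l$ with time $t$ at the real number $lg+t$, and regard an arc $\Delta_{ij}$ with time $t$ as the interval $[ig+t,jg+t]$. An arc covers a point of another unit exactly when the interval contains it. The \emph{ends} of a unit with time $t\in(c-1,c)$ are its points at
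\[
P^-(t)=a_cg+t,\qquad P^+(t)=b_cg+t.
\]
The $2g$ intervals $P^\pm((c-1,c))$ are disjoint and have length one. A \emph{partition into $J$ cells} is a partition of $\mathbb R$ into $J$ intervals, each of which meets their union in measure $2g/J$. Let $\iota$ be the number of pairs of distinct bands that \emph{interlace}, meaning that their times satisfy $P^-(t)<P^-(t')<P^+(t)<P^+(t')$ in one of the two orders.

\begin{proposition}\label{count}
We have $a_2(K)=\iota+O(mg)$. If $g\geq2m$, then $B(n)\leq(22g)^nn!$. If $\iota\geq\delta g^2/2$, then $B(n)\geq(c_1g)^nn!$, where $c_1>0$ depends only on $\delta$.
\end{proposition}

\begin{proof}
Two plain units from distinct bands have two matchings if the bands interlace, and one otherwise. Configurations using a single band contribute $O(mg)$ in total to the coefficient of $z^2$ in Theorem \ref{formula}. So $\xi^*_K(2)=\binom g2+\iota+O(mg)$, and \eqref{second} gives the first claim.

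The configurations with $u$ units and order $n=u+s$ have mass at most
\begin{equation}\label{crude}
\frac{g^u}{u!}\binom{2mu}s(2u+s)!\leq(11g)^n\,n!\,(2m/g)^s.
\end{equation}
The three factors on the left account for times, words and matchings. For the inequality we used $\binom{2mu}s\leq(2m)^se^u$ and $(n+u)!/u!\leq4^nn!$. Summing over $s$ gives the second claim.

For the third, take a partition into $J=\lceil24/\delta\rceil$ cells. The pairs $(t,t')$ with $P^-(t)<P^-(t')<P^+(t)<P^+(t')$ have measure at least $\delta g^2/2$. Those for which two consecutive terms of this chain share a cell have measure at most $6g^2/J$. Hence there are cells $Y_1<Y_2<Y_3<Y_4$ such that the set $T_1$ of times with ends in $Y_1,Y_3$ and the set $T_2$ of times with ends in $Y_2,Y_4$ both have measure at least $\delta g/(4J^4)$.

Let $r=\lfloor n/4\rfloor$. Take $2r$ plain units in each of $T_1$ and $T_2$, and $n-4r$ further plain units, each matched within itself. Order the units in $T_1$ by their left ends. The $x$th of these ends is covered by $\min(2x-1,2r)$ arcs of the first $r$ units, and these sets of arcs increase with $x$. So these $2r$ arcs can be matched to these $2r$ ends in $\prod_x\min(x,2r-x+1)=r!^2$ ways. The other $2r$ arcs from $T_1$ can be matched to the left ends of the units in $T_2$ in $(2r)!$ ways. By symmetry, the same count applies to the arcs from $T_2$ and the right ends. Thus
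\[
B(n)\geq\frac1{n!}\Bigl(\frac{\delta g}{4J^4}\Bigr)^nr!^4(2r)!^2,
\]
and Stirling's formula completes the proof.
\end{proof}

Call a link \emph{free} if both of its letters belong to unmarked units. A \emph{site} of $\omega$ is a triple $v=(t,\ell,\ell')$, where $t$ is a marked time and $\ell,\ell'$ are distinct free links, such that
\begin{itemize}
\item the arc of $\ell$ contains $P^-(t)$ and the arc of $\ell'$ contains $P^+(t)$;
\item the points of $\ell$ and $\ell'$ lie between $P^-(t)$ and $P^+(t)$.
\end{itemize}
To \emph{insert} $v$, add a plain unit $\Delta_{ab}p_ap_b\Delta_{ab}$ at time $t$ and replace $\ell,\ell'$ by four links. The arcs of $\ell$ and $\ell'$ are linked to $p_a$ and $p_b$, respectively. The first and second new arcs are linked to the points of $\ell$ and $\ell'$, respectively. This raises the order by one.

Let $\Lambda(\omega)$ be the measure of the set of sites, using Lebesgue measure in $t$. If $|\omega|=k$, then $\Lambda(\omega)\leq4\theta gk^2$, and the sites using a given link have measure at most $4\theta gk$. The first bound is typically of the right order.

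\begin{proposition}\label{sites}
For every $\eta>0$ there are positive constants $\varepsilon\leq1$, $\theta_0$, $k_0$ and $g_0$ with the following property. If $\theta\leq\theta_0$, $k\geq k_0$ and $g\geq g_0m$, then the configurations of order $k$ with $\Lambda(\omega)<\varepsilon\theta gk^2$ have mass at most $(\eta g)^kk!$.
\end{proposition}

\begin{proof}
Let $0<\gamma\leq1/50$ and take a partition into $J$ cells. Call a link \emph{short} if its point shares a cell with an endpoint of its arc. Given a closed, possibly empty, subinterval $X_i$ of the $i$th cell for each $i$, let
\[
T(X)=\{t: P^-(t)\in X_i\text{ and }P^+(t)\in X_j\text{ for some }i<j\}.
\]
We discard four classes of configurations of order $k=u+s$. By the count in \eqref{crude}, each has mass at most $(22g)^kk!$ times the stated factor. For conditions on the times, the factor bounds their probability for $u$ independent uniform times.
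\begin{enumerate}
\item $s\geq\gamma k$. The factor is $(2m/g)^{\gamma k}$.
\item At least $\gamma k$ units are marked, or at least $\gamma k$ units have an end in one and the same cell. The factor is $2^k\bigl(\theta^{\gamma k}+J(2/J)^{\gamma k}\bigr)$.
\item Neither (1) nor (2) holds, but at least $k/10$ links are short. Each cell then contains at most $3\gamma k$ points, so an arc has at most $6\gamma k$ possible short links. Put $j=\lceil k/10\rceil$ and $d=2u+s\geq k$. There are at most $2^d(6\gamma k)^j(d-j)!$ such matchings, and $(d-j)!\leq d!\,(e/d)^j$. The factor is $4^k(6e\gamma)^{k/10}$.
\item There are intervals $X_i$, whose endpoints are ends of units, such that $T(X)$ has measure less than $\gamma g$ and contains the times of at least $k/2$ units. Conditioning on the at most $2J$ units that define the $X_i$ gives the factor $(2k+1)^{2J}2^k\gamma^{k/2-2J}$.
\end{enumerate}
Choose $\gamma$ small in terms of $\eta$, then $J$ large, and then $\theta_0$, $g_0$ and $k_0$. In this way we make the sum of the four factors at most $(\eta/22)^k$. We also require $\gamma g_0\geq4J$ and $k_0\geq20J$.

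Let $\omega$ belong to none of these classes, and put $\kappa=\lfloor k/(20J)\rfloor$. Call an end \emph{regular} if its link is free and not short. The arc of such a link contains the whole cell of the end. Call a regular end \emph{central} if its cell contains at least $\kappa$ regular ends on each side of it.

At most $k/10+6\gamma k$ ends are not regular, and at most $2J\kappa\leq k/10$ regular ends are not central. A unit with both ends in one cell has a short link at each of its arcs, so there are at most $k/10$ such units. Since $u\geq(1-\gamma)k$, at least $k/2$ units have two central ends in different cells. Let $X_i$ be the convex hull of the central ends in the $i$th cell. As (4) fails, $T(X)$ has measure at least $\gamma g$.

All but at most $2J$ of the intervals $(c-1,c)$ are contained in $T(X)$ or disjoint from it. So the marked times in $T(X)$ have measure at least $\theta(\gamma g-2J)\geq\theta\gamma g/2$. For each such time $t$, there are at least $\kappa$ regular ends to the right of $P^-(t)$ in its cell, and at least $\kappa$ to the left of $P^+(t)$ in its cell. Their links give $\kappa^2$ sites. Thus $\Lambda(\omega)\geq\theta\gamma g\kappa^2/2$, and we may take $\varepsilon=\gamma/(3200J^2)$.
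\end{proof}

Call a unit of a configuration \emph{removable} if the configuration arises by inserting that unit at a site. Call a configuration a \emph{skeleton} if it has no removable unit. Whether a marked unit is removable depends only on the unit and its own links. An insertion changes only free links, so it does not alter the links of any other marked unit. Consequently, every configuration arises in exactly one way from a skeleton, by inserting a set of sites that use disjoint pairs of links.

An insertion adds four links and deletes two, and $e$ is a quadratic form in the indicator function of the set of links. Hence inserting $v_1,\dots,v_r$ in a skeleton $\omega$ of order $k\geq1$ changes $e(\omega)$ by
\begin{equation*}
\sum_ie(v_i)+\sum_{i<j}e(v_i,v_j),\qquad|e(v)|\leq12k+15\leq27k,\quad|e(v,v')|\leq36.
\end{equation*}
The numbers $r_c$ do not change.

We introduce a complex parameter $\lambda$ and put $w=\lambda\log(1+z)$. For a set $\mathcal L$ of free links of $\omega$ and a function $\nu$ on sites, let
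\begin{equation*}
\Xi(\mathcal L,\nu)=\sum_{r\geq0}\frac1{r!}\int\prod_i\nu(v_i)\prod_{i<j}\exp\bigl(w\,e(v_i,v_j)\bigr)\,dv_1\cdots dv_r,
\end{equation*}
where the sites use disjoint pairs of links from $\mathcal L$. This is a finite sum. Let $\mathcal L_\omega$ be the set of all free links and let $\nu_\omega(v)=z\exp(w\,e(v))$. Put
\[
Z_\omega(\lambda,z)=e^{\lambda\Psi(\omega,z)}\,\Xi(\mathcal L_\omega,\nu_\omega),
\]
with $Z_\omega=1$ for the empty skeleton. Then, as formal power series in $z$,
\begin{equation}\label{resum}
\int z^{|\omega|}e^{\lambda\Psi(\omega,z)}\,d\omega=\int_{\text{skeleta}}z^{|\omega|}Z_\omega(\lambda,z)\,d\omega.
\end{equation}

The last estimate uses the deletion argument familiar from polymer models \cite{D,KP}.

\begin{proposition}\label{zerofree}
Let $\theta g\geq1$, let $\omega$ be a skeleton of order $k\geq1$, and put $\rho=c_0/(\theta gk)$. For $|z|\leq\rho$ and $|\lambda|\leq\theta g$, the function $Z_\omega$ is holomorphic and satisfies $0<|Z_\omega|\leq e^{C_0k}$, where $C_0\geq1$ is absolute.
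\end{proposition}

\begin{proof}
We have $|e(\omega)|\leq2k^2$. Together with \eqref{psi}, this gives $\lambda\Psi(\omega,z)=O(k)$. It remains to treat $\Xi$. Note that $|w|\leq2c_0/k$.

Call $(\mathcal L,\nu)$ \emph{admissible} if $|\nu|\leq2\rho\exp(-36|w|\,|\mathcal L|)$. The pair $(\mathcal L_\omega,\nu_\omega)$ is admissible because $e^{198c_0}\leq2$. Write $\mathcal L-v$ for $\mathcal L$ without the two links of $v$, and put $\nu^v=\nu\exp(w\,e(v,\cdot))$. We claim that for admissible pairs, $\Xi(\mathcal L,\nu)\neq0$ and
\begin{equation}\label{induct}
\Bigl|\frac{\Xi(\mathcal L,\nu)}{\Xi(\mathcal L-\ell,\nu)}-1\Bigr|\leq\frac12,\qquad
|\Xi(\mathcal L-v,\nu^v)|\leq8\,|\Xi(\mathcal L,\nu)|
\end{equation}
for all $\ell\in\mathcal L$ and all sites $v$ with links in $\mathcal L$. We use induction on $|\mathcal L|$, starting from $\Xi(\emptyset,\nu)=1$.

Fix such a site $v$ and put $\nu_y=\nu\exp(yw\,e(v,\cdot))$ for $0\leq y\leq1$. Each pair $(\mathcal L-v,\nu_y)$ is admissible, and
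\begin{equation*}
\frac d{dy}\log\Xi(\mathcal L-v,\nu_y)=\int w\,e(v,v')\,\nu_y(v')\,\frac{\Xi(\mathcal L-v-v',\nu_y^{v'})}{\Xi(\mathcal L-v,\nu_y)}\,dv',
\end{equation*}
where $v'$ runs over the sites with links in $\mathcal L-v$. By induction, this has modulus at most
\[
36|w|\cdot2\rho\cdot8\cdot4\theta gk^2\leq4608c_0^2<\log2.
\]
Hence, for either link $\ell$ of $v$,
\begin{equation}\label{four}
|\Xi(\mathcal L-v,\nu^v)|\leq2|\Xi(\mathcal L-v,\nu)|\leq4|\Xi(\mathcal L-\ell,\nu)|.
\end{equation}
Separating the terms that use a given link $\ell$, we have
\begin{equation*}
\Xi(\mathcal L,\nu)=\Xi(\mathcal L-\ell,\nu)+\int_{v\ni\ell}\nu(v)\,\Xi(\mathcal L-v,\nu^v)\,dv.
\end{equation*}
By \eqref{four}, the integral is at most $4\theta gk\cdot2\rho\cdot4=32c_0$ times $|\Xi(\mathcal L-\ell,\nu)|$ in modulus. This proves the nonvanishing and the first inequality in \eqref{induct}. The second then follows from \eqref{four}. Deleting the links one at a time gives $0<|\Xi(\mathcal L_\omega,\nu_\omega)|\leq(3/2)^{2k}$.
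\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We choose $\eta\leq1$, then $\theta$, and finally $C$, all depending only on $\delta$. For $C$ large, Proposition \ref{count} gives $\iota\geq\delta g^2/2$ and
\begin{equation}\label{Bsize}
(c_1g)^nn!\leq B(n)\leq(22g)^nn!.
\end{equation}
Let $\varepsilon$ and $k_0$ be given by Proposition \ref{sites}. They depend on $\eta$ but not on $\theta$. Call a skeleton of order $k$ \emph{good} if $\Lambda(\omega)\geq\varepsilon\theta gk^2$.

Write $Z_\omega(\lambda,z)=\sum_lf_l(\omega,\lambda)z^l$ and fix $n\geq1$. The coefficient of $z^n$ in \eqref{resum} is
\begin{equation}\label{coefficient}
R(\lambda)=\sum_{\substack{k+l=n\\k\geq1}}\ \int_{\text{skeleta of order }k}f_l(\omega,\lambda)\,d\omega.
\end{equation}
By Theorem \ref{formula} and \eqref{defB}, $R(1)=\xi^*_K(n)$ and $R(0)=B(n)$. Note also that $f_0=1$ and $f_l(\omega,0)\geq0$.

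We first consider a good skeleton of order $k$. By Proposition \ref{zerofree}, $\log Z_\omega=\sum_{j\geq1}h_jz^j$ is holomorphic for $|z|\leq\rho$, with real part at most $C_0k$. Carath\'eodory's inequality gives $|h_j|\leq2C_0k\rho^{-j}$. On the other hand, \eqref{psi} and the definition of $Z_\omega$ give $h_1=\Lambda(\omega)+O(|\lambda|k^2)$. So there is an absolute constant $0<c_2\leq1$ such that
\begin{equation*}
|h_1-\Lambda(\omega)|\leq\tfrac14\Lambda(\omega)\qquad\text{for }|\lambda|\leq\lambda_0:=c_2\varepsilon\theta g.
\end{equation*}
For these $\lambda$ we have $|h_1|\rho\geq\frac34c_0\varepsilon k$. Therefore
\[
|h_j|\leq|h_1|\rho_1^{1-j}\quad\text{for all }j,\qquad\rho_1:=\frac{3c_0\varepsilon}{8C_0}\,\rho.
\]
Since $|h_1|\rho_1\geq9c_0^2\varepsilon^2k/(32C_0)$, Proposition \ref{ratio} applies whenever $1\leq l\leq\varepsilon_1k$, where
\begin{equation*}
\varepsilon_1:=\min\Bigl(\frac{c_0^2\varepsilon^2}{100C_0},\ \frac1{k_0}\Bigr).
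\end{equation*}
It is important that $\varepsilon_1$ does not depend on $\theta$. Multiplying the ratios $f_i/f_{i-1}$ and taking principal logarithms, we obtain
\begin{equation*}
f_l(\omega,\lambda)=\frac{\Lambda(\omega)^l}{l!}\,e^{\phi(\lambda)},\qquad
|\phi(\lambda)|\leq l\log\tfrac43+l\log\tfrac{10}7\leq l.
\end{equation*}
Here $\phi$ is holomorphic for $|\lambda|\leq\lambda_0$ and real for real $\lambda$. We may assume $\lambda_0\geq4$, since $C$ is chosen last. The Schwarz lemma gives $|\phi(1)-\phi(0)|\leq2l/\lambda_0$, and so
\begin{equation}\label{good}
e^{-2n/\lambda_0}f_l(\omega,0)\leq f_l(\omega,1)\leq e^{2n/\lambda_0}f_l(\omega,0).
\end{equation}

Now write $R=R_0+R_1$. The part $R_0$ collects the terms of \eqref{coefficient} with $l=0$, and those with $\omega$ good and $1\leq l\leq\varepsilon_1k$. All of these satisfy \eqref{good}. The terms of $R_1$ are of two kinds.
\begin{itemize}
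\item $l>\varepsilon_1k$. Then $l\geq\varepsilon_1n/2$, and the skeleta of order $k$ have mass at most $(22g)^kk!$.
\item $1\leq l\leq\varepsilon_1k$ and $\omega$ is not good. Then $k\geq k_0$ and $k\geq n/2$. By Proposition \ref{sites}, these skeleta have mass at most $(\eta g)^kk!$.
\end{itemize}
In both cases, Proposition \ref{zerofree} and Cauchy's estimate give $|f_l|\leq e^{C_0k}(\theta gk/c_0)^l$. Since $k!\,k^l\leq n!$, there is an absolute constant $C_1$ such that
\begin{equation*}
|R_1(\lambda)|\leq(C_1g)^n\,n!\,\bigl(\theta^{\varepsilon_1n/2}+\eta^{n/2}\bigr)\qquad(|\lambda|\leq\lambda_0).
\end{equation*}
Choose $\eta$ with $C_1\eta^{1/2}\leq c_1/8$. This fixes $\varepsilon_1$. Then choose $\theta\leq\min(\theta_0,1/2)$ with $C_1\theta^{\varepsilon_1/2}\leq c_1/8$. By \eqref{Bsize} we have $|R_1(\lambda)|\leq4^{-n}B(n)$, and the Schwarz lemma gives
\begin{equation*}
|R_1(1)-R_1(0)|\leq\frac2{\lambda_0}\,4^{-n}B(n).
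\end{equation*}
The numbers $R_0(0)$ and $R_1(0)$ are nonnegative and sum to $B(n)$. With \eqref{good}, this yields
\begin{equation*}
e^{-2n/\lambda_0}-\frac2{\lambda_0}4^{-n}\leq\frac{\xi^*_K(n)}{B(n)}\leq e^{2n/\lambda_0}+\frac2{\lambda_0}4^{-n}.
\end{equation*}
As $\lambda_0\geq4$, the ratio lies between $e^{-6n/\lambda_0}$ and $e^{6n/\lambda_0}$. Since $\lambda_0/g$ depends only on $\delta$, this proves \eqref{compare} for $C$ large. After enlarging $C$, \eqref{size} follows from \eqref{Bsize} and \eqref{binom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
There are only finitely many positive braid knots of each genus. Indeed, a generator occurring once can be removed together with a strand, and if every generator occurs at least twice then $m\leq2g+1$. So it suffices to verify the hypotheses of Theorem \ref{main} for large $g$.

For (1), note that two bands with the same pair $(a,b)$ interlace. There are fewer than $m^2$ such pairs, so $\iota\geq g^2/(2m^2)-g/2$. By Proposition \ref{count}, $a_2(K)\geq g^2/(4m^2)$ for large $g$.

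For (2), we use the classical description of algebraic knots \cite{EN}. An algebraic knot of multiplicity $m$ is the closure of a positive $m$-strand braid containing a full twist. Thus $g\geq m(m-1)/2$, and $g/m\to\infty$ as $g\to\infty$. The knot is also obtained from the unknot by successive $(u_i,v_i)$-cablings with $u_i\geq2$, $v_1>u_1$ and $v_{i+1}>u_iu_{i+1}v_i$. The genus formula $2g_{i+1}=2u_{i+1}g_i+(u_{i+1}-1)(v_{i+1}-1)$ gives $2g_i<u_iv_i$ by induction. If the last cabling has type $(u,v)$ and companion $K'$, the cabling formula for the Alexander polynomial gives
\begin{equation*}
a_2(K)=u^2a_2(K')+\frac{(u^2-1)(v^2-1)}{24}\geq\frac{u^2v^2}{36}\geq\frac{g^2}9.\qedhere
\end{equation*}
\end{proof}

\section{Further comments}

Three questions remain open. First, we expect that $\xi^*_K(n)>0$ for every nontrivial positive braid knot. Theorem \ref{formula} holds in that generality, but our estimates do not. They need many interlacing bands, and we have not tried to make the constant $C$ small enough to check the exceptions in Corollary \ref{cor}. For positive knots that are not closures of positive braids, a substitute for Proposition \ref{bands} would also be needed.

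Second, \eqref{compare} determines the exponential growth rate of $\xi^*_K(n)/n!$ only up to a factor $1+O_\delta(1/g)$. For the trefoil, the reciprocal of this rate is the Chern--Simons value $\pi^2/6$ \cite{CG,Z}. We expect that for the knots in Theorem \ref{main}, the limit of $(n!/\xi_K(n))^{1/n}$ exists and is the Chern--Simons invariant of a representation of the knot group in $SL(2,\mathbb R)$ with parabolic meridian. Neither statement is proved here.

Third, \eqref{compare} is an approximate combinatorial description of the generalized Fishburn numbers. It would be interesting to find a set of matchings that they count exactly, as the classical Fishburn numbers count Stoimenow's linearized chord diagrams \cite{Z}. We do not know such a set even for the numbers $\xi_t(n)$, $t\geq2$, of \cite{B}.

\begin{thebibliography}{99}

\bibitem{B} C. Bijaoui, H. U. Boden, B. Myers, R. Osburn, W. Rushworth, A. Tronsgard and S. Zhou, \emph{Generalized Fishburn numbers and torus knots}, J. Combin. Theory Ser. A \textbf{178} (2021), 105355.

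\bibitem{C} D. Chicharro Gordo, \emph{Strange identities for torus knots}, arXiv:2612.41011.

\bibitem{CG} O. Costin and S. Garoufalidis, \emph{Resurgence of the Kontsevich--Zagier series}, Ann. Inst. Fourier \textbf{61} (2011), 1225--1258.

\bibitem{D} R. L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2 \textbf{177} (1996), 59--81.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, \emph{Gevrey series in quantum topology}, arXiv:math/0609618.

\bibitem{GLo} S. Garoufalidis and M. Loebl, \emph{Random walks and the colored Jones function}, arXiv:math/0203012.

\bibitem{GJKO} A. Goswami, A. K. Jha, B. Kim and R. Osburn, \emph{Asymptotics and sign patterns for coefficients in expansions of Habiro elements}, Math. Z. \textbf{304} (2023), article 57.

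\bibitem{H1} K. Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1127--1146.

\bibitem{H2} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. \textbf{171} (2008), 1--81.

\bibitem{HL} V. Huynh and T. T. Q. L\^e, \emph{On the colored Jones polynomial and the Kashaev invariant}, J. Math. Sci. \textbf{146} (2007), 5490--5504.

\bibitem{HJ} H.-K. Hwang and E. Y. Jin, \emph{Asymptotics and statistics on Fishburn matrices and their generalizations}, J. Combin. Theory Ser. A \textbf{180} (2021), 105413.

\bibitem{KP} R. Koteck\'y and D. Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. \textbf{103} (1986), 491--498.

\bibitem{P} S. Park, \emph{Large color $R$-matrix for knot complements and strange identities}, J. Knot Theory Ramifications \textbf{29} (2020), 2050097.

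\bibitem{Z} D. Zagier, \emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

\end{thebibliography}

\end{document}
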